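\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\height}{\mathrm{Ht}}
\newcommand{\Nm}{\mathbf{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
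\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Two-covers and heights of odd degree points of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g\geq 1$ and let $m$ be any odd positive integer. We show that, for a density $1$ set of integral binary forms $f$ of degree $2g+2$, every point $(x:y:z)$ of degree $m$ on the curve $z^2=f(x,y)$ satisfies $m\cdot h((x:y))\geq (\frac{2g+1}{m+1}-\epsilon)\log \height(f)$. For fixed $m$, we also obtain a constant that grows exponentially with $g$. Laga and Thorne had proved such a bound with the constant $1+\frac{1}{2g+2}$, for $m\leq 2g-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results}

Fix an integer $g\geq 1$. A binary form $f=f_0x^{2g+2}+\dots+f_{2g+2}y^{2g+2}\in\Z[x,y]$ with discriminant $\Delta(f)\neq 0$ defines a curve
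\[ X_f\colon z^2=f(x,y) \]
of genus $g$ over $\Q$, together with a double cover $\pi\colon X_f\to\P^1$. We order these forms by $\height(f)=\max|f_i|$, and write $h$ for the absolute logarithmic Weil height on $\P^1(\bar\Q)$.

By a theorem of Bhargava, Gross and Wang \cite{BGW}, a positive proportion of the locally soluble $X_f$ have no point of odd degree. For the other curves, one can ask how small a point of odd degree can be. Laga and Thorne \cite[Theorems 1.1 and 1.2]{LT} proved that for every $\epsilon>0$ and $100\%$ of $f$, all points $P$ of odd degree $m\leq 2g-1$ satisfy
\begin{equation}\label{eq_LT}
m\cdot h(\pi(P))\geq\Big(1+\frac{1}{2g+2}-\epsilon\Big)\log\height(f).
\end{equation}
Our main theorem increases this constant for every $g$ and $m$, and removes the upper bound on $m$.

\begin{theorem}\label{thm_main}
Let $g\geq1$, let $m\geq 1$ be odd and let $\epsilon>0$. For $100\%$ of the forms $f$ of degree $2g+2$, all points $P\in X_f(\bar\Q)$ of degree $m$ satisfy
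\[ m\cdot h(\pi(P))\geq\Big(\frac{2g+1}{m+1}-\epsilon\Big)\log\height(f). \]
\end{theorem}

For example, the constant is roughly doubled when $g$ is large and $m$ is close to $g$. When $m$ is small compared with $g$, a second argument gives much more.

\begin{theorem}\label{thm_exp}
For each odd $m\geq1$ there is a constant $c_m>0$ with the following property. For every $g\geq 1$ and $100\%$ of the forms $f$ of degree $2g+2$, all points $P\in X_f(\bar\Q)$ of degree $m$ satisfy
\[ m\cdot h(\pi(P))\geq c_m\frac{4^{g/m}}{g}\log\height(f). \]
\end{theorem}

At the other end of the range of \eqref{eq_LT}, a direct count sharpens Theorem \ref{thm_main}.

\begin{theorem}\label{thm_top}
When $m=2g-1$, Theorem \ref{thm_main} holds with $\frac{2g+1}{m+1}$ replaced by $\frac{11}{4}$ if $g=1$, and by $1+\frac{1}{2g-2}$ if $g\geq2$.
\end{theorem}

Thus for rational points on binary quartics the constant $5/4$ of \cite{LT} becomes $11/4$. An effective divisor of odd degree contains a closed point of odd degree, so the bound for divisors in \cite[Theorem 6.5]{LT} improves accordingly. Density $1$ lower bounds for heights in other families are due to Le Boudec \cite{LB} for elliptic curves, and to Laga and Thorne \cite{LTodd,LTkummer} for odd hyperelliptic Jacobians.

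Write $c(g,m)\in[0,\infty]$ for the supremum of the numbers $c$ such that, for $100\%$ of $f$, all points of degree $m$ satisfy $m\cdot h(\pi(P))\geq c\log\height(f)$. One expects that $c(g,m)=\infty$ for all $g$ and all odd $m$. We do not prove this in any case, and our bound for $c(g,2g-1)$ still tends to $1$ as $g\to\infty$. At the end of \S\ref{sec_proofs} we show that for $m=2g+1$ our approach cannot go beyond Theorem \ref{thm_main}.

\subsection{Methods}

Put $n=2g+2$. As in \cite{BGW,LT}, a point $P$ of odd degree gives a pair $v=(A,B)$ of integral symmetric $n\times n$ matrices. The equidistribution theorem of \cite{LT}, which builds on Bhargava's count of orbits \cite{Bha}, shows that $v$ can usually be taken to have entries of size $\height(f)^{1/n}$. Laga and Thorne conclude by observing that a point of small height would give a very short vector in a lattice of rank $n$.

We use the equations that such a vector satisfies. If $U$ is the minimal polynomial of $\pi(P)$ and $\omega_1,\dots,\omega_n$ are the roots of $f$, then $P$ gives an integral point on a twist $Z_v$ of the variety
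\[ \ell_i^2=U(\omega_i)\qquad(1\leq i\leq n), \]
which we call the two-cover. This variety depends algebraically on $v$, and $v$ ranges over a box in an affine space. We show that for most $v$ it has no small nonzero integral point.

For Theorem \ref{thm_main}, we evaluate all monomials of some large degree at the point. This gives a short vector in a lattice of large rank that depends polynomially on $v$. By interpolation and differentiation, short vectors for a positive proportion of $v$ force the corresponding vector bundle to have a subbundle of large slope. This step imitates the proof of the Grauert--M\"ulich theorem \cite{GM}. We then bound the slopes. The maximal destabilizing subbundle is invariant under the sign changes $\ell_i\mapsto\pm\ell_i$, and this lets us compare it with tensor powers of a bundle of rank $m+1$, modified along the discriminant. We prove that this last bundle is semistable. Its slope accounts for the number $\frac{2g+1}{m+1}=\frac{\deg\Delta}{2(m+1)}$. The semistability of tensor products plays a similar role in the work of Faltings and W\"ustholz \cite{FW}.

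For Theorem \ref{thm_exp}, we use the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, in the form given by Broberg \cite{Bro}. The idea of strengthening that method by passing to a cover, all of whose relevant subvarieties have large degree, is due to Ellenberg, Lawrence and Venkatesh \cite{EV,ELV}. Here the lower bound for the degrees comes from a Lefschetz theorem.

\subsection{Organization}

In \S\ref{sec_orbits} we construct integral orbits from points of any odd degree, and reduce the theorems to counting problems for pairs of matrices. The interpolation argument is in \S\ref{sec_short} and the bound for slopes is in \S\ref{sec_slopes}. In \S\ref{sec_det} we apply the determinant method, and in \S\ref{sec_iso} we count pairs with a small common isotropic vector. The three theorems are deduced in \S\ref{sec_proofs}.

\section{Pairs of symmetric matrices and two-covers}\label{sec_orbits}

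\subsection{Basic definitions}\label{subsec_defs}

Throughout the paper $m$ is odd, and we put
\[ n=2g+2,\qquad N=n(n+1),\qquad \mu=\frac{n-1}{m+1},\qquad a=2nm-n+1. \]
For a vector, matrix or polynomial, $|\cdot|$ is the largest absolute value of a coefficient. We identify a binary form $U(x,y)$ of given degree with the polynomial $U(x)=U(x,1)$. All fields have characteristic $0$.

Let $V\cong\bA^N$ be the space of pairs $v=(A,B)$ of symmetric $n\times n$ matrices. For $v\in V$ and $w\in\bA^n$, put
\[ f_v(x,y)=\det(xA-yB),\qquad Q_v(x;w)=w^t\adj(xA-B)w . \]
(The invariant form of \cite{LT} is $\pm f_v$.) Let $V^\circ\subset V$ be the affine open subset where $\det(A)\Delta(f_v)\neq0$. For $v\in V^\circ$, let $Z_v\subset\bA^n\times\bA^{m+1}$ be the scheme of pairs $(w,U)$, with $U$ a polynomial of degree at most $m$, such that
\[ Q_v(x;w)\equiv(\det A)^{2m}U(x)\pmod{f_v(x)}. \]

Over an algebraically closed field, $A$ and $B$ can be diagonalized simultaneously. So if $\omega_1,\dots,\omega_n$ are the roots of $f_v$, there are independent linear forms $\ell_1,\dots,\ell_n$ such that
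\begin{equation}\label{eq_ell}
Q_v(\omega_i;w)=(\det A)^{2m}\ell_i(w)^2,
\end{equation}
and $Z_v$ is given by
\begin{equation}\label{eq_Z}
\ell_i(w)^2=U(\omega_i)\qquad(1\leq i\leq n).
\end{equation}
The group $\SL_n^{\pm}$ of matrices of determinant $\pm1$ acts by
\[ \gamma\cdot(A,B,w,U)=(\gamma A\gamma^t,\gamma B\gamma^t,\gamma w,U). \]
It preserves $f_v$ and carries $Z_v$ to $Z_{\gamma v}$. The stabilizer of $v\in V^\circ$ is the group $G\cong\{\pm1\}^n$ of sign changes of the $\ell_i$. Two geometric points of $V^\circ$ with the same form $f_v$ lie in the same orbit \cite[Corollary 3.4]{LT}.

\subsection{Construction of integral orbits}

The next proposition is a variant of \cite[Theorem 4.5]{LT}, and like that result it rests on Wood's description of orbits by ideals \cite{Woo14}. By allowing $f_v$ to be a small multiple of the primitive part of $f$, we get a short proof that works in every odd degree.

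If $P\in X_f(\bar\Q)$ has odd degree $m$, then so does $\pi(P)$. Let $U_P\in\Z[x,y]$ be a primitive form of degree $m$ vanishing at $\pi(P)$. Then $\log|U_P|=m\cdot h(\pi(P))+O_m(1)$.

\begin{proposition}\label{prop_orbit}
Suppose that $f$ is irreducible over $\Q$ and has content $\kappa$, and let $P\in X_f(\bar\Q)$ have degree $m$. Then there are an integer $\lambda$ with $0<|\lambda|\leq\kappa^m$, a pair $v=(A,B)\in V(\Z)$ and a nonzero $w\in\Z^n$ such that
\[ f_v=\lambda f/\kappa\qquad\text{and}\qquad(w,\lambda U_P)\in Z_v. \]
If $m=n-3$, then moreover $u=(\det A)^{-m}A^{-1}w$ lies in $\Z^n$ and satisfies $u^tAu=u^tBu=0$.
\end{proposition}

\begin{proof}
Write $U=U_P$ and $F=f/\kappa$. Let $F_0$ be the leading coefficient of $F$ and let $\omega$ be a root of $F$. The subscheme $S\subset\P^1_\Z$ defined by $F$ is the spectrum of an order $R\subset\Q(\omega)$. We recall the following facts from \cite{Woo11} and \cite[\S2]{BGW}. The discriminant of $R$ is $\Delta(F)$. The fractional ideal $I=R+\omega R$, which corresponds to $\cO_S(1)$, is invertible, has norm $|F_0|^{-1}$ and satisfies $F_0I\subset R$. The trace dual of $R$ is $F'(\omega)^{-1}I^{n-2}$.

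Put $\alpha=U(\omega)$. This is nonzero, since $U$ and $F$ are irreducible of different degrees. The ideal cut out by $U$ on $S$ is $\mathfrak u=\alpha I^{-m}$, and
\[ \Nm(\mathfrak u)=|\Nm(\alpha)F_0^m|=|\Res(F,U)|. \]
Let $\cD$ be the closure of $P$ in the double cover $z^2=f$ of $\P^1_\Z$. It is the spectrum of an order in $\Q(P)$. We embed $S$ in this double cover by setting $z=0$, and let $\mathfrak a\subset R$ be the ideal of $S\cap\cD$. We claim that
\begin{equation}\label{eq_ideals}
\mathfrak a^2\subset\mathfrak u\subset\mathfrak a,\qquad \Nm(\mathfrak a)^2\leq\kappa^m\Nm(\mathfrak u).
\end{equation}
The second inclusion holds because $U$ vanishes on $\cD$. For the first, work in the chart $y=1$; the other chart is treated in the same way. If $p_1+q_1z$ and $p_2+q_2z$ vanish on $\cD$, where $p_i,q_i\in\Z[x]$, then so does $p_1p_2-q_1q_2f$. By Gauss's lemma this polynomial is divisible by $U$ in $\Z[x]$. Restricting to $S$ gives $\mathfrak a^2\subset\mathfrak u$. Finally, $S\cap\cD$ is a closed subscheme of the Cartier divisor $z=0$ on $\cD$. Twice this divisor is the divisor $f=0$, whose norm is $|\Res(f,U)|=\kappa^m\Nm(\mathfrak u)$. This proves \eqref{eq_ideals}.

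Write $m=n-3+2k$, and put $M=\mathfrak a\mathfrak u^{-1}I^{-k}$. By \eqref{eq_ideals} we have $I^{-k}\subset M$ and $\alpha M^2\subset I^{n-3}$. The bilinear forms
\[ A(\xi,\eta)=\Tr\frac{\alpha\xi\eta}{F'(\omega)},\qquad B(\xi,\eta)=\Tr\frac{\omega\alpha\xi\eta}{F'(\omega)} \]
therefore take integer values on $M$. A basis of $M$ turns them into an element $v\in V(\Z)$. Since $|\Delta(F)|=|F_0^{n-2}\Nm(F'(\omega))|$, we find
\[ |\det A|=|\Nm(\alpha)|\,\Nm(M)^2|F_0|^{n-2}=|F_0|\,\Nm(\mathfrak a)^2/\Nm(\mathfrak u). \]
The matrix $A^{-1}B$ represents multiplication by $\omega$. Hence $f_v=\lambda F$ with $|\lambda|=\Nm(\mathfrak a)^2/\Nm(\mathfrak u)\leq\kappa^m$, and $\lambda\in\Z$ because $F$ is primitive.

The integer $\xi=(\det A)^m$ is a multiple of $F_0^m$, so it lies in $I^{-m}\subset I^{-k}\subset M$. Regard it as a column vector and put $w=A\xi\neq0$. In the basis of idempotents of $\Q(\omega)\otimes\bC$ one computes
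\[ Q_v(x;w)=(\det A)^{2m}f_v(x)\sum_i\frac{U(\omega_i)}{F'(\omega_i)(x-\omega_i)}. \]
Evaluating at the $\omega_i$ shows that $(w,\lambda U)\in Z_v$.

If $m=n-3$, then $k=0$ and $u$ is the element $1\in M$. It is isotropic for both forms because $\Tr(\omega^j/F'(\omega))=0$ for $0\leq j\leq n-2$.
\end{proof}

\subsection{Reduction theory}

Let $\cB(Y,c)$ be the set of $v\in V(\Z)\cap V^\circ(\Q)$ with $|v|\leq Y$ such that $Z_v$ has a point $(w,U)$ with integer coordinates and
\[ 0<|w|^2\leq Y^{nc+a},\qquad |U|\leq Y^{nc}. \]
Let $\cI(Y,\rho)$ be the set of $v=(A,B)\in V(\Z)$ with $|v|\leq Y$ such that $u^tAu=u^tBu=0$ for some $u\in\Z^n$ with $0<|u|\leq Y^\rho$.

\begin{proposition}\label{prop_reduction}
Let $c,\rho>0$.
\begin{enumerate}
\item If $\#\cB(Y,c)=o(Y^N)$ as $Y\to\infty$, then $c(g,m)\geq c$.
\item If $\#\cI(Y,\rho)=o(Y^N)$ as $Y\to\infty$, then $c(g,2g-1)\geq(n+1+2\rho)/n$.
\end{enumerate}
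\end{proposition}

\begin{proof}
We use the reduction covariant of \cite[\S3.4]{LT}. It is an inner product $H_v$ on the lattice that carries the forms $A$ and $B$, and it has the following properties.
\begin{itemize}
\item By its construction, $|A(\xi,\eta)|$ and $|B(\xi,\eta)|$ are at most $H_v(\xi,\xi)^{1/2}H_v(\eta,\eta)^{1/2}$.
\item Its determinant is the Mahler measure of $f_v$ \cite[Lemma 3.11]{LT}, so $\det H_v\ll\height(f_v)$.
\item Consider the forms $f_v$ for which $v\in V(\Z)$ admits a nonzero lattice vector $\xi$ with $H_v(\xi,\xi)<\epsilon(\det H_v)^{1/n}$. Their upper density tends to $0$ with $\epsilon$ \cite[Corollary 5.12]{LT}.
\end{itemize}

In the second part put $m=2g-1$ and $c=(n+1+2\rho)/n$. In either part, suppose that $c(g,m)<c'<c$. Then for arbitrarily large $X$ there are $\gg X^{n+1}$ forms $f$ of height less than $X$ that have a point $P$ of degree $m$ with $|U_P|\ll X^{c'}$. Here and below, implied constants are independent of $X$. Reducible forms have density $0$, and forms of large content have small density. So we may assume that these $f$ are irreducible and have bounded content.

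Apply Proposition \ref{prop_orbit}. The map $f\mapsto f_v$ has fibres of bounded size, and $\height(f_v)\ll X$. By the third property we may keep $\gg X^{n+1}$ of the forms and assume that $H_v(\xi,\xi)\gg(\det H_v)^{1/n}$ for all nonzero lattice vectors $\xi$. By Minkowski's second theorem, the lattice then has a basis of vectors with $H_v(\xi,\xi)\ll X^{1/n}$. Using this basis, we have $|v|\leq Y$, where $Y$ is a fixed multiple of $X^{1/n}$.

We have found $\gg X^{n+1}\gg Y^N$ distinct elements $v$ with $|v|\leq Y$. After discarding at most half of them, we may assume that $v/Y$ lies in a fixed compact subset of $V^\circ(\R)$. By \eqref{eq_ell}, the form $\ell_i^2$ is homogeneous of degree $-a$ in $v$. So compactness and \eqref{eq_Z} give
\[ |w|^2\ll Y^a|\lambda U_P|\ll Y^{nc'+a}. \]
Thus these $v$ lie in $\cB(Y,c)$ when $X$ is large. If $m=2g-1$, then also $|u|^2\ll Y^{-2nm-2}|w|^2\ll Y^{nc'-n-1}$, so in the second part they lie in $\cI(Y,\rho)$. In each case this contradicts the hypothesis.
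\end{proof}

\section{Short vectors in polynomial families of lattices}\label{sec_short}

Let $\Q(V)=\Q(v_1,\dots,v_N)$ be the function field of $V$. Given a subspace $F\subset\Q(V)^r$, scale its Pl\"ucker coordinates to be coprime elements of $\Z[v_1,\dots,v_N]$. We write $\deg F$ for the largest of their total degrees.

\begin{proposition}\label{prop_short}
Let $\mathsf M$ be a matrix over $\Z[v_1,\dots,v_N]$ with $r$ columns, and let $\lambda>0$. Suppose that $\deg F>\lambda\dim F$ for every nonzero subspace $F$ of $\ker\mathsf M\subset\Q(V)^r$. Then there are only $o(Y^N)$ points $v\in\Z^N$ with $|v|\leq Y$ for which $\mathsf M(v)\xi=0$ has a solution $\xi\in\Z^r$ with $0<|\xi|\leq Y^\lambda$.
\end{proposition}

\begin{proof}
Call such points $v$ bad. Suppose that, for some $\delta>0$ and arbitrarily large $Y$, they make up a proportion at least $\delta$ of the integer points with $|v|\leq Y$. Choose an integer $k\geq1$ such that
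\begin{equation}\label{eq_k}
\frac{k}{k+1}(\lfloor p\lambda\rfloor+1)>p\Big(\lambda+\frac rk\Big)\qquad(1\leq p\leq r).
\end{equation}
Take $q=N(k+1)$ variables $t=(t_{ij})$, where $1\leq i\leq N$ and $0\leq j\leq k$. Let $d$ be a large integer, to be chosen independently of $Y$, and put $\Omega=\{0,\dots,d-1\}^q$. Implied constants may depend on $\mathsf M,\lambda,\delta,k$ and $d$.

Let $s=\lfloor Y^{1/(k+1)}\rfloor$. For $b\in\Z^N$ define $\phi=(\phi_1,\dots,\phi_N)$ by
\[ \phi_i(t)=b_i+t_{i0}+st_{i1}+\dots+s^kt_{ik}. \]
On $\Omega$ we have $\phi-b=o(Y)$. So, by averaging, for large $Y$ we can choose $b$ with $|b|\leq Y$ such that the set $\Omega'$ of $\tau\in\Omega$ with $\phi(\tau)$ bad has at least $\delta d^q/2$ elements.

\emph{Interpolation.} For $\tau\in\Omega'$, let $\xi_\tau$ be a solution at $\phi(\tau)$ with $0<|\xi_\tau|\leq Y^\lambda$. Consider
\[ \xi(t)=\sum_{\tau\in\Omega'}c_\tau L_\tau(t)\xi_\tau,\qquad L_\tau(t)=\prod_{i,j}\ \prod_{\substack{0\leq l<d\\ l\neq\tau_{ij}}}(t_{ij}-l), \]
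with unknown integers $c_\tau$. The polynomial $L_\tau$ vanishes at every point of $\Omega$ except $\tau$. Hence $\xi\neq0$ unless all $c_\tau$ are zero, and $\mathsf M(\phi(t))\xi(t)$ vanishes on $\Omega$.

Let $D$ bound the degrees of the entries of $\mathsf M$. The vector $\mathsf M(\phi(t))\xi(t)$ has degree less than $d+D$ in each variable. If it has degree less than $d$ in each variable, then it is zero. To achieve this, it suffices to impose $(d+D)^q-d^q$ linear equations on the $c_\tau$ for each row of $\mathsf M$. Their coefficients are integers of size $O(Y^{D+\lambda})$, and the ratio of the number of equations to the number of unknowns tends to $0$ as $d\to\infty$. So if $d$ is large enough, Siegel's lemma gives a nonzero solution with $c_\tau\ll Y^{1/k}$. We obtain
\[ 0\neq\xi\in\Z[t]^r,\qquad \mathsf M(\phi(t))\xi(t)=0,\qquad|\xi|\ll Y^{\lambda+1/k}. \]

\emph{Differentiation.} The derivations
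\[ \partial_{ij}=\frac{\partial}{\partial t_{i,j+1}}-s\frac{\partial}{\partial t_{ij}}\qquad(1\leq i\leq N,\ 0\leq j<k) \]
have common kernel $\Q(\phi_1,\dots,\phi_N)$ in $\Q(t)$. Let $F'\subset\Q(t)^r$ be the span of $\xi$ and all its iterated derivatives under the $\partial_{ij}$, and let $p=\dim F'$. Then $F'\subset\ker\mathsf M(\phi(t))$. The span of the derivatives of order at most $l$ grows strictly with $l$ until it equals $F'$. So $F'$ has a basis of derivatives of order less than $r$. Their exterior product $\Psi$ has entries in $\Z[t]$ and satisfies
\begin{equation}\label{eq_Psi}
0<|\Psi|\ll (s^{r-1}Y^{\lambda+1/k})^p\leq Y^{p(\lambda+r/k)}.
\end{equation}

Since $F'$ is stable under the $\partial_{ij}$, they annihilate its reduced echelon basis. So $F'$ arises by the substitution $v=\phi(t)$ from a subspace $F\subset\ker\mathsf M$ of dimension $p$. Let $\Phi$ be the vector of coprime Pl\"ucker coordinates of $F$. The ring $\Z[t]$ is a polynomial ring over $\Z[\phi_1,\dots,\phi_N]$ in the $t_{ij}$ with $j\geq1$. So the entries of $\Phi(\phi(t))$ are coprime in $\Z[t]$, and $\Psi$ is a $\Z[t]$-multiple of $\Phi(\phi(t))$.

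The part of $\Phi(\phi(t))$ of highest total degree in $t_{1k},\dots,t_{Nk}$ is divisible by $s^{k\deg F}$. The same is then true of $\Psi$, so $|\Psi|\geq s^{k\deg F}$. By hypothesis $\deg F\geq\lfloor p\lambda\rfloor+1$. For large $Y$ this contradicts \eqref{eq_k} and \eqref{eq_Psi}.
\end{proof}

\section{Slopes of the coordinate ring of the two-cover}\label{sec_slopes}

\subsection{The bundle of evaluations}

Fix an integer $e\geq n$. Give the coordinates of $w$ degree $1$ and the coefficients of $U$ degree $2$. For $v\in V^\circ$, let $\cH_v$ be the part of degree $2e$ of the coordinate ring of $Z_v$. By \eqref{eq_Z}, over a field of definition of the $\ell_i$ it has the basis
\begin{equation}\label{eq_basis}
\ell_SU^\beta,\qquad S\subset\{1,\dots,n\},\quad \#S+2|\beta|=2e.
\end{equation}
Here $\ell_S=\prod_{i\in S}\ell_i$, and $U^\beta$ is a monomial of degree $|\beta|$ in the coefficients of $U$.

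Let $\chi_1,\dots,\chi_r$ be all the monomials
\[ w^\alpha U^\beta v^\gamma\qquad\text{with }|\alpha|+2|\beta|=2e,\quad|\gamma|=a|\beta|. \]
They span $\cH_v$, so evaluation on them identifies the dual $E_v=\cH_v^\vee$ with a subspace of $\bA^r$. These subspaces form a subbundle of the trivial bundle on the affine variety $V^\circ$. We can therefore choose a matrix $\mathsf M_e$ over $\Z[v_1,\dots,v_N]$ such that $E_v=\ker\mathsf M_e(v)$ for all $v\in V^\circ$. If $(w,U)\in Z_v$, then the vector $(\chi_j(v,w,U))_j$ lies in $E_v$. The aim of this section is the following bound.

\begin{theorem}\label{thm_slope}
There is a constant $C$, depending only on $n$ and $m$, such that for all $e\geq n$ and every subspace $F\subset\ker\mathsf M_e\subset\Q(V)^r$ we have
\[ \deg F\geq\big(e(a+n\mu)-C\big)\dim F. \]
\end{theorem}

We will prove it by restriction to a curve. Let $K$ be a finite extension of $\bC(t)$. For a place $\nu$ of $K$ over $\bC$, put $|\alpha|_\nu=\exp(-\ord_\nu(\alpha)/[K:\bC(t)])$. For a vector or polynomial, $|\cdot|_\nu$ is the maximum over its coefficients.

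We will equip $K$-vector spaces with norms $\|\xi\|_\nu=\max_\psi|\psi(\xi)|_\nu$. Here $\psi$ runs over a finite spanning set of the dual space, which is the same for almost all $\nu$. Tensor and exterior powers are normed using the products of these linear forms. The height of a subspace $F$ is
\[ \hgt(F)=\sum_\nu\log\|\xi_F\|_\nu, \]
where $\xi_F$ generates the top exterior power of $F$. Such a normed space is a vector bundle on the smooth projective curve with function field $K$, and the subbundle defined by $F$ has degree $-[K:\bC(t)]\hgt(F)$.

\subsection{A generic curve of binary forms}

Put $\delta=\max(1,\lfloor1/\mu\rfloor)$. For the rest of this section let
\[ f=f^{(0)}+tf^{(1)}+\dots+t^\delta f^{(\delta)}, \]
where the $f^{(j)}$ are complex binary forms of degree $n$ whose coefficients are algebraically independent over $\Q$. Let $k_0\subset\bC$ be the field generated by these coefficients.

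The discriminant of binary forms is an irreducible polynomial. Replacing the variables $f^{(0)}$ by $f$ and applying Gauss's lemma, we see that $\Delta(f)$ is irreducible in $k_0[t]$. It has $2\delta(n-1)$ simple roots $\tau$, which $\Aut(\bC/k_0)$ permutes transitively. Each specialization $f_\tau$ is a generic point over $\Q$ of the discriminant hypersurface. So it has nonzero leading coefficient and a unique multiple root $x_\tau$, which is double.

The $x_\tau$ are distinct. Indeed, for $\tau\neq\tau'$, a double root of both $f_\tau$ and $f_{\tau'}$ at $x$ imposes four independent linear conditions on the $f^{(j)}$, while $(\tau,\tau',x)$ has only three parameters.

\begin{lemma}\label{lem_nodes}
Let $U\in\bC[x,t]$ be nonzero, of degree at most $m$ in $x$ and of degree $b$ in $t$. If $U(x_\tau,\tau)=0$ for all $\tau$, then $b\geq\delta\mu$.
\end{lemma}

\begin{proof}
Suppose first that $\mu\leq1$. Then $\delta\mu\leq1<2\delta\mu$. There are $2\delta(n-1)>m+1$ points $x_\tau$, so $b\geq1\geq\delta\mu$.

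Now suppose that $\mu>1$, so that $\delta=1$ and $m+1<n-1$, and assume that $b<\mu$. Write $f=p-tq$ and $U=\sum_jU_jt^j$, regarding each $U_j$ as a form of degree $m$. The $2n-2$ points $x_\tau$ are the zeros of the Jacobian $J=p_xq_y-p_yq_x$, and $\tau=p(x_\tau)/q(x_\tau)$. So the linear system
\[ \sum_{j=0}^bU_jp^jq^{b-j}=WJ \]
has a nonzero solution $(U_0,\dots,U_b,W)$, with $W$ a form of the appropriate degree. As $(p,q)$ is generic, the system has a nonzero solution for every pair $(p,q)$.

Take $p=x^n-x^{m+1}y^{n-m-1}$ and $q=y^n$, so that $J=ny^{n-1}p_x$. Then $y^{n-1}$ divides $U_b$, whence $U_b=0$. Now set $y=1$. Modulo $p_x$ we have $p\equiv cx^{m+1}$, where $c=(m+1)/n-1\neq0$. Thus $p_x$, which has degree $n-1$, divides
\[ \sum_{j<b}c^jx^{(m+1)j}U_j(x). \]
This sum has degree less than $(m+1)b<n-1$, so it is zero. Its summands involve disjoint sets of monomials. So all $U_j$ vanish, and then so does $W$, a contradiction.
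\end{proof}

We next lift $f$ to $V$. Waterhouse \cite{Wat} proved that the pairs $v\in V(\bC)$ with $f_v=0$ form a closed cone of codimension $n+1$. So there is a linear subspace $V_0\subset V_\bC$ of dimension $n+1$ that meets this cone only in $0$. The map $v\mapsto f_v$ from $V_0$ to the space of forms is finite, hence surjective.

Fix a finite Galois extension $K$ of $\bC(t)$ and a point $v\in V_0(K)$ with $f_v=f$, such that the $\omega_i$ and $\ell_i$ are defined over $K$. These choices do not depend on $e$. If we scale $v$ to have norm $1$ at $\nu$, its reduction is a nonzero point of $V_0$. Therefore $|v|_\nu^n=|f|_\nu$ for all $\nu$. In particular,
\begin{equation}\label{eq_v}
|v|_\nu\geq1\text{ for all }\nu,\qquad |v|_\nu=1\text{ if }|t|_\nu\leq 1,\qquad\sum_\nu\log|v|_\nu=\delta/n.
\end{equation}

Call $\nu$ \emph{nodal} if it lies above one of the points $\tau$. At such a place $\det A$ is a unit and all roots of $f$ are integral. Exactly two roots $\omega_i,\omega_j$ reduce to $x_\tau$, and we put $\varpi=\omega_i-\omega_j$. Then $|\varpi|_\nu^2=|\Delta(f)|_\nu=|t-\tau|_\nu$. Since $|f(x_\tau)|_\nu\leq|t-\tau|_\nu$, we also have $|\omega_i-x_\tau|_\nu\leq|\varpi|_\nu$.

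Let $\cU$ be the space of polynomials $U\in K[x]$ of degree at most $m$. We give it the norm $|U|_\nu$ if $\nu$ is not nodal, and the norm
\begin{equation}\label{eq_normU}
\max\big(|U|_\nu,\ |U(\omega_i)/\varpi|_\nu\big)=\max\big(|U|_\nu,\ |U(x_\tau)|_\nu\,|t-\tau|_\nu^{-1/2}\big)
\end{equation}
if $\nu$ is nodal.

\begin{proposition}\label{prop_semistable}
For every $d\geq1$, every subspace $F\subset\cU^{\otimes d}$ satisfies $\hgt(F)\geq d\delta\mu\dim F$.
\end{proposition}

\begin{proof}
Each $\tau$ contributes $1/2$ to the height of $\cU$, so $\hgt(\cU)=\delta(n-1)=\delta\mu\dim\cU$. The case $d=1$ thus says that $\cU$ is semistable. Tensor products of semistable bundles on a complex curve are semistable \cite[\S6.4]{Laz}, so it is enough to prove this case.

Let $F$ be the maximal destabilizing subspace of $\cU$, that is, the largest subspace minimizing $\hgt(F)/\dim F$. By \eqref{eq_normU} the norms are Galois invariant, so $F$ is defined over $\bC(t)$. For any subspace defined over $\bC(t)$, let $\hgt_0(F)$ be its height for the norms $|\cdot|_\nu$. Let $F_\tau$ be the fibre at $\tau$ of the corresponding subbundle of $\cO_{\P^1}^{m+1}$. Then \eqref{eq_normU} gives
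\[ \hgt(F)=\hgt_0(F)+\tfrac12\#\{\tau:\text{some element of $F_\tau$ does not vanish at }x_\tau\}. \]
This expression is invariant under $\Aut(\bC/k_0)$. So that group preserves the maximal destabilizing subspace, and the set on the right is either empty or contains every $\tau$.

If it contains every $\tau$, then $\hgt(F)\geq\delta(n-1)\geq\delta\mu\dim F$. If it is empty, write the subbundle as $\bigoplus_i\cO_{\P^1}(-b_i)$. The $i$th summand is generated by a polynomial of degree $b_i$ in $t$ that vanishes at all the points $(x_\tau,\tau)$. Lemma \ref{lem_nodes} gives $\hgt(F)=\sum_i b_i\geq\delta\mu\dim F$.
\end{proof}

\subsection{Proof of the slope bound}

\begin{proof}[Proof of Theorem \ref{thm_slope}]
\emph{Reduction to an invariant subspace.} A subspace $F\subset\Q(V)^r$ defines a saturated subsheaf of $\cO^r$ on $\P^N\supset V$, and this sheaf has degree $-\deg F$. So among the nonzero subspaces of $\ker\mathsf M_e$ minimizing $\deg F/\dim F$ there is a largest one, given by the maximal destabilizing subsheaf. It is enough to treat this $F$. Put $k=\dim F$.

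The group $\SL_n^\pm(\Q)$ acts linearly on $V$ and on the span of the $\chi_j$. It preserves $\ker\mathsf M_e$ and the degrees of subspaces, so it preserves $F$. Let $V'\subset V^\circ$ be the domain of the rational map to the Grassmannian defined by $F$. By Zariski density, $V'$ is stable under the algebraic group $\SL_n^\pm$, and the map is equivariant.

The open set $V'$ is defined over $\Q$, and the coefficients of $f$ are algebraically independent over $\Q$. So some point of $V'(\bar K)$ has invariant form $f$. It lies in the same orbit as our point $v$, so $v\in V'(K)$. Thus $F$ specializes to a $k$-dimensional subspace $F_v\subset E_v$ that is stable under the stabilizer $G$ of $v$. Give $E_v\subset K^r$ the norms $\|\xi\|_\nu=\max_j|\xi(\chi_j)|_\nu$. Evaluating the Pl\"ucker coordinates at $v$ and using \eqref{eq_v}, we get
\begin{equation}\label{eq_upper}
\hgt(F_v)\leq(\delta/n)\deg F.
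\end{equation}

\emph{A second family of norms.} For $\xi\in E_v=\cH_v^\vee$, put
\[ \|\xi\|'_\nu=\max|\xi(\ell_S\psi_1\cdots\psi_d)|_\nu. \]
Here $\#S+2d=2e$, and the $\psi_l$ run over the linear forms defining the norm of $\cU$ at $\nu$. These are the coefficients of $U$, together with $U(\omega_i)/\varpi$ if $\nu$ is nodal. Write $\hgt'$ for the resulting height.

By \eqref{eq_basis}, the eigenspaces of $G$ in $E_v$ are indexed by the sets $S$ of even cardinality. For the second norms, $E_v$ is their orthogonal direct sum, and the eigenspace indexed by $S$ is the space of symmetric tensors in $\cU^{\otimes(e-\#S/2)}$. Since $F_v$ is the sum of its intersections with the eigenspaces, Proposition \ref{prop_semistable} gives
\begin{equation}\label{eq_lower}
\hgt'(F_v)\geq k(e-n/2)\delta\mu.
\end{equation}

\emph{Comparison of the norms.} Put $c_\nu=\max_S|\ell_S|_\nu|v|_\nu^{a\#S/2}$, regarding $\ell_S$ as a polynomial in $w$. These numbers do not depend on $e$, and almost all of them equal $1$. Let $\xi$ generate $\bigwedge^kF_v$. We claim that
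\begin{equation}\label{eq_compare}
\|\xi\|'_\nu\leq\big(c_\nu|v|_\nu^{-ae}\big)^k\|\xi\|_\nu\qquad\text{for all }\nu.
\end{equation}
Write $\|\cdot\|_\nu$ also for the dual norm on $\cH_v$. By the choice of the $\chi_j$ we have $\|w^\alpha U^\beta\|_\nu\leq|v|_\nu^{-a|\beta|}$. Hence $\|\ell_SU^\beta\|_\nu\leq c_\nu|v|_\nu^{-ae}$, which proves \eqref{eq_compare} when $\nu$ is not nodal.

Let $\nu$ be nodal, so that $|v|_\nu=|\det A|_\nu=1$. Put $s=\ell_i-\ell_j$ and $s'=\ell_i+\ell_j$. By \eqref{eq_ell},
\[ ss'=(\det A)^{-2m}\big(Q_v(\omega_i;w)-Q_v(\omega_j;w)\big). \]
The polynomial $Q_v$ has $\nu$-integral coefficients, so Gauss's lemma gives $|s|_\nu|s'|_\nu\leq|\varpi|_\nu$. On $Z_v$ we have $U(\omega_i)=(s+s')^2/4$. So each function $\ell_S\psi_1\cdots\psi_d$ is a $\Q$-linear combination of functions of the form
\[ \phi=\ell_SU^\beta s^bs'^{\,b'}\varpi^{-(b+b')/2},\qquad b+b'\text{ even}. \]
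Let $\sigma\in G$ change the sign of $\ell_j$ alone. It interchanges $s$ and $s'$, so
\[ \|\phi\|_\nu\|\sigma\phi\|_\nu\leq c_\nu^2\big(|s|_\nu|s'|_\nu/|\varpi|_\nu\big)^{b+b'}\leq c_\nu^2. \]
Since $F_v$ is stable under $\sigma$, we have $\sigma\xi=\pm\xi$. For any functions $\phi_1,\dots,\phi_k$ of the above form, it follows that
\[ |\langle\xi,\phi_1\wedge\dots\wedge\phi_k\rangle|_\nu^2
=|\langle\xi,\phi_1\wedge\dots\wedge\phi_k\rangle|_\nu\,|\langle\xi,\sigma\phi_1\wedge\dots\wedge\sigma\phi_k\rangle|_\nu
\leq c_\nu^{2k}\|\xi\|_\nu^2. \]
This proves \eqref{eq_compare}.

Taking logarithms in \eqref{eq_compare}, summing over $\nu$, and using \eqref{eq_v}, \eqref{eq_upper} and \eqref{eq_lower}, we obtain
\[ \frac{\delta}{n}\deg F\geq k\Big((e-n/2)\delta\mu+\frac{ae\delta}{n}-\sum_\nu\log c_\nu\Big), \]
which is the required bound.
\end{proof}

\section{The determinant method on the two-cover}\label{sec_det}

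In this section we assume that $n>m(2m+1)$, and put
\[ \iota=2^{n-1-m(2m+1)},\qquad d=2m+1. \]
For $v\in V^\circ$, let $\cZ_v\subset\P^{n-1}$ be the scheme of points $w$ such that $Q_v(x;w)$ has degree at most $m$ in $x$. Then $Z_v$ is isomorphic to the cone over $\cZ_v$. By Lagrange interpolation, $\cZ_v$ is defined by
\[ \sum_i\frac{\omega_i^j\ell_i^2}{f_v'(\omega_i)}=0\qquad(0\leq j\leq n-m-2). \]
By \eqref{eq_Z}, at most $m$ of the $\ell_i$ vanish at any point of $\cZ_v$. So the Jacobian matrix has full rank, by the Vandermonde determinant. The $\cZ_v$ therefore form a smooth projective family $\cZ\to V^\circ$ of relative dimension $m$. The map $w\mapsto U$ identifies $\cZ_v/G$ with $\P^m$ and has degree $2^{n-1}$.

\subsection{Degrees of subvarieties}

In this subsection we work with complex points and the classical topology.

\begin{lemma}\label{lem_divisible}
The degree on a fibre $\cZ_v$ of any class in $H^{2m}(\cZ,\Z)$ is divisible by $\iota$.
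\end{lemma}

\begin{proof}
The degree does not depend on $v$, so take $v$ diagonal. The formula in \S\ref{subsec_defs} gives an action of the diagonal torus $T=(S^1)^n$ on $\cZ$, and $G=T[2]$. So the inclusion of $\cZ_v$ in $\cZ$ factors through $\cT=(T\times\cZ_v)/G$. It suffices to treat a class $\alpha\in H^{2m}(\cT,\Z)$.

Consider the natural map $\varphi\colon\cT\to(T/G)\times\P^m$. Let $p$ and $p'$ be the projections of its source and target to $\P^m$. On the fibres over the image of $w\in\cZ_v$, the map $\varphi$ is $T/G_w\to T/G$, where $G_w$ is the stabilizer of $w$. This is an isogeny of tori whose kernel is killed by $2$. It is therefore injective on $H^q(-,\Z)$, with cokernel killed by $2^q$.

By proper base change, the $q$th cohomology sheaf of the cone of $Rp'_*\Z\to Rp_*\Z$ is killed by $2^q$ for $q\geq 0$, and vanishes for $q<0$. The hypercohomology of this cone in degree $2m$ is then killed by $2^{1+2+\dots+2m}$. Hence $2^{m(2m+1)}\alpha$ lies in the image of $\varphi^*$. The lemma follows, because $\varphi$ maps $\cZ_v$ onto $\{1\}\times\P^m$ with degree $2^{n-1}$.
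\end{proof}

For an affine subspace $\Pi\subset V$, write $\cZ_\Pi$ for the part of $\cZ$ above $\Pi\cap V^\circ$.

\begin{lemma}\label{lem_degree}
There is a dense Zariski open set of $d$-dimensional affine subspaces $\Pi\subset V$ with the following property. If $W\subset\cZ_\Pi$ is an irreducible closed subvariety dominating $\Pi$, then its general fibre has degree at least $\iota$ in $\P^{n-1}$.
\end{lemma}

\begin{proof}
The variety $V^\circ$ is the complement of a hypersurface in $\P^N$. By the Lefschetz theorem for such complements (\cite{HL}; see also \cite[Part II, \S5.1]{GMac}), the pair $(V^\circ,\Pi\cap V^\circ)$ is $d$-connected for general $\Pi$. Since $\cZ\to V^\circ$ is a topological fibre bundle, the pair $(\cZ,\cZ_\Pi)$ is $d$-connected too. As $2m<d$, the restriction $H^{2m}(\cZ,\Z)\to H^{2m}(\cZ_\Pi,\Z)$ is surjective.

Suppose that $\dim W=d+j$. The product of the class of $W$ with the $j$th power of the hyperplane class lies in $H^{2m}(\cZ_\Pi,\Z)$. Its degree on a fibre is the degree of the general fibre of $W$. This number is positive, and it is divisible by $\iota$ by Lemma \ref{lem_divisible}.
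\end{proof}

\subsection{Counting fibres with a small point}

We use the following theorem of Broberg \cite{Bro}; see \cite[\S2]{ELV} for the uniformity. Let $W\subset\P^M_\Q$ be a geometrically irreducible variety of dimension $r\geq1$ and degree $D$. Then its rational points of multiplicative height at most $H$ lie on
\[ O_{M,D,\epsilon}\big(H^{(r+1)D^{-1/r}+\epsilon}\big) \]
hypersurfaces defined over $\Q$, each of degree $O_{M,D,\epsilon}(1)$ and not containing $W$.

\begin{proposition}\label{prop_det}
Let $\rho$ be a positive integer such that
\begin{equation}\label{eq_rho}
\rho^m\leq\iota\,\big(3(m+1)(6m+4)\big)^{-(3m+1)}.
\end{equation}
There are $O(Y^{N-1/2})$ elements $v\in V(\Z)\cap V^\circ(\Q)$ with $|v|\leq Y$ such that $\cZ_v$ has a rational point of multiplicative height at most $Y^\rho$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of these $v$. Choose independent $b_1,\dots,b_d\in V(\Z)$ such that $\Pi=b_0+\langle b_1,\dots,b_d\rangle$ has the property of Lemma \ref{lem_degree} for all $b_0$ outside a hypersurface. We claim that, uniformly for $b_0\in V(\Z)$ outside this hypersurface,
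\begin{equation}\label{eq_plane}
\#\Big\{t\in\Z^d:|t|\leq Y,\ b_0+\sum_it_ib_i\in\mathcal S\Big\}\ll Y^{d-1/2}.
\end{equation}
The sum of the left side over all $b_0\in V(\Z)$ is $\gg Y^d\#\mathcal S$. Only $b_0$ with $|b_0|\ll Y$ contribute, and $O(Y^{N-1})$ of these lie on the hypersurface. So the claim implies the proposition.

To prove it, regard $\cZ_\Pi$ as a subvariety of $\P^d\times\P^{n-1}$ with coordinates $((1:t),w)$. Embed this product in a projective space using $\cO(\rho,1)$. Each $t$ counted in \eqref{eq_plane} gives a rational point of $\cZ_\Pi$ of height at most $Y^{2\rho}$. By B\'ezout's theorem, the closure of $\cZ_\Pi$ has degree bounded independently of $b_0$.

Let $W$ be a $\Q$-irreducible subvariety of this closure that has bounded degree and dominates $\P^d$. Write $\dim W=d+j$ with $0\leq j\leq m$. If $W$ is not geometrically irreducible, its rational points lie in the intersection of its geometric components. Otherwise Lemma \ref{lem_degree} gives $\deg W\geq\rho^d\iota$. Broberg's theorem then covers our points on $W$ by $O(Y^{\theta+\epsilon})$ hypersurfaces, where
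\[ \theta=2(d+j+1)(\rho^j/\iota)^{1/(d+j)}\leq(6m+4)(\rho^m/\iota)^{1/(3m+1)}\leq\frac{1}{3(m+1)}. \]
In either case, our points on $W$ lie on $O(Y^{1/(2m+2)})$ subvarieties of smaller dimension and bounded degree.

Starting from the closure of $\cZ_\Pi$, apply this step repeatedly to each component that dominates $\P^d$. After at most $m+1$ rounds, all our points lie on $O(Y^{1/2})$ varieties of bounded degree, none of which dominates $\P^d$. Each of them projects into a hypersurface of bounded degree in $\P^d$, and so accounts for $O(Y^{d-1})$ values of $t$. This proves \eqref{eq_plane}.
\end{proof}

\section{Common isotropic vectors}\label{sec_iso}

\begin{proposition}\label{prop_iso}
Suppose that $n\geq6$ and $0<\rho<2/(n-4)$, or that $n=4$ and $0<\rho<3$. Then $\#\cI(Y,\rho)=o(Y^N)$.
\end{proposition}

\begin{proof}
It is enough to consider primitive vectors $u$. The integral symmetric matrices $A$ with $u^tAu=0$ form a lattice $\Lambda_u$ of rank $N/2-1$ and covolume $\asymp|u|^2$. Let $\lambda_1\leq\lambda_2\leq\cdots$ be its successive minima. By Minkowski's second theorem, the number of $A\in\Lambda_u$ with $|A|\leq Y$ is
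\begin{equation}\label{eq_count}
\ll\prod_i\max(1,Y/\lambda_i)\ll Y^{N/2-1}|u|^{-2}\prod_i\max(1,\lambda_i/Y).
\end{equation}
The matrices $pq^t+qp^t$, with $p\in u^\perp\cap\Z^n$ and $q\in\Z^n$, lie in $\Lambda_u$ and span it over $\Q$. In particular $\lambda_i\ll|u|$ for all $i$.

If $n\geq6$, then $\rho<1$, and so
\[ \#\cI(Y,\rho)\ll Y^{N-2}\sum_{0<|u|\leq Y^\rho}|u|^{-4}\ll Y^{N-2+\rho(n-4)}=o(Y^N). \]

Now let $n=4$, so that $N=20$. Take a reduced basis $p_1,p_2,p_3$ of $u^\perp\cap\Z^4$, and powers of two $1\leq T_1\leq T_2\leq T_3$ with $|p_i|\asymp T_i$. Then $T_1T_2T_3\asymp|u|\leq Y^\rho$, and so $T_1\ll Y$.

We first count the $u$ with given $T_i$. There are $O(T_1^4)$ choices for $p_1$. The orthogonal projection of $\Z^4$ away from $p_1$ has covolume $\asymp T_1^{-1}$ and is generated by vectors of length at most $1$. So there are $O(T_1T_2^3)$ choices for $p_2$ modulo $p_1$. In the same way there are $O(T_1T_2T_3^2)$ choices for $p_3$ modulo $p_1,p_2$. This gives $O(T_1^6T_2^4T_3^2)$ vectors $u$.

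The matrices $p_iq^t+qp_i^t$ show that $\lambda_4\ll T_1$, $\lambda_7\ll T_2$ and $\lambda_9\ll T_3$. By \eqref{eq_count}, the number of pairs $(A,B)$ arising from these $u$ is
\[ \ll Y^{18}(T_1/T_3)^2\max(1,T_2/Y)^6\max(1,T_3/Y)^4. \]
This is $O(Y^{18})$ if $T_3\leq Y$, it is $O(Y^{14+2\rho})$ if $T_2\leq Y<T_3$, and it is $O(Y^{8+4\rho})$ if $Y<T_2$. All three exponents are less than $20$, and there are $O((\log Y)^3)$ choices for the $T_i$.
\end{proof}

\section{Proofs of the main theorems}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $0<c<\mu$. Choose $e\geq n$ with $en(\mu-c)>C$, where $C$ is the constant of Theorem \ref{thm_slope}, and put $\lambda=e(a+nc)$. By that theorem, $\mathsf M_e$ and $\lambda$ satisfy the hypothesis of Proposition \ref{prop_short}.

Let $v\in\cB(Y,c)$, with corresponding point $(w,U)\in Z_v$. The vector $\xi=(\chi_j(v,w,U))_j$ is integral and nonzero, and $\mathsf M_e(v)\xi=0$. Its coordinates satisfy
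\[ |w^\alpha U^\beta v^\gamma|\leq Y^{(nc+a)|\alpha|/2}\,Y^{(nc+a)|\beta|}=Y^\lambda. \]
So $\#\cB(Y,c)=o(Y^N)$, and Proposition \ref{prop_reduction} gives $c(g,m)\geq c$. Letting $c$ tend to $\mu=(2g+1)/(m+1)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exp}]
Fix $m$. If $g$ is large, the largest integer $\rho$ satisfying \eqref{eq_rho} is $\gg_m4^{g/m}$. Then
\[ c=\frac{2\rho-a}{n}\geq\frac{2\rho}{n}-2m\gg_m\frac{4^{g/m}}{g}. \]
For $v\in\cB(Y,c)$, the variety $\cZ_v$ has a rational point of height at most $Y^\rho$. Propositions \ref{prop_det} and \ref{prop_reduction} therefore give $c(g,m)\geq c$. After decreasing $c_m$ if necessary, the finitely many remaining values of $g$ are covered by Theorem \ref{thm_main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_top}]
Combine Proposition \ref{prop_iso} with the second part of Proposition \ref{prop_reduction}. For $g=1$ this gives $c(1,1)\geq(5+6)/4=11/4$. For $g\geq2$ it gives
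\[ c(g,2g-1)\geq\frac1n\Big(n+1+\frac{4}{n-4}\Big)=\frac{n-3}{n-4}=1+\frac{1}{2g-2}.\qedhere \]
\end{proof}

We end with a limitation of the method. Let $m=2g+1=n-1$ and $w_0=(1,0,\dots,0)^t$. For every $v\in V(\Z)\cap V^\circ(\Q)$ with $|v|\leq Y$, the pair
\[ w=(\det A)^mw_0,\qquad U=Q_v(x;w_0) \]
is an integral point of $Z_v$ with $|U|\ll Y^{n\mu}$ and $0<|w|^2\ll Y^{n\mu+a}$. So in this degree the estimate $\#\cB(Y,c)=o(Y^N)$ holds for all $c<\mu$ and fails for all $c>\mu$. A proof that $c(g,2g+1)>\mu$ would have to use more about $P$ than the existence of a small point on its two-cover.

\end{document}
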